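\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Riemannian foliations of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


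\subjclass{53C12, (53C20, 53C42, 57R30)}

\keywords{Riemannian foliation, nonpositive curvature, O'Neill tensors, minimal foliation, pseudo-Anosov homeomorphism}

\begin{document}

\maketitle

\begin{abstract}
We show that a Riemannian foliation on a closed manifold of nonpositive sectional curvature need not be locally a Riemannian product. Our main theorem states that every transversely orientable Riemannian foliation of codimension one on a closed oriented hyperbolic $3$-manifold has a bundle-like metric of nonpositive curvature with minimal leaves. Its curvature is negative outside finitely many closed geodesics. A small change of this metric is negatively curved everywhere and keeps the leaves minimal. In particular, we obtain negatively curved metrics on all pseudo-Anosov mapping tori by a direct construction, without using hyperbolization.
\end{abstract}

\section{Introduction}\label{s:intro}

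The local geometry of a Riemannian foliation is governed by the curvature of its bundle-like metric and by the O'Neill tensors $\sT$ and $\sA$ \cite{ONeill}. \'Alvarez L\'opez, Kordyukov and Leichtnam used bounds on these three tensors to define Riemannian foliations of bounded geometry \cite{AKL}. The basic examples are the foliations of closed manifolds and their lifts. The three tensors are not independent, and a central problem of the subject is to determine how the sign of the curvature restricts $\sT$ and $\sA$; see \cite{GW}.

In nonpositive curvature, simply connected manifolds carry many Riemannian foliations, such as those by horospheres. On closed manifolds, however, the known results point to rigidity. Killing fields are parallel by Bochner's theorem. More generally, every Riemannian foliation of dimension one splits, in the sense that $\sT=\sA=0$. Zeghib proved that a closed manifold of negative curvature has no Riemannian foliation at all \cite[Theorem~F]{Zeghib1995}. Lytchak extended this to singular Riemannian foliations, and showed that nonpositive curvature already excludes singular leaves \cite{Lytchak}. These results lead to the splitting problem: does every Riemannian foliation split when its bundle-like metric is a nonpositively curved metric on a closed manifold?

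We answer this question in the negative; we know of no earlier counterexample. In fact, the counterexamples are abundant. Let $M$ be a closed oriented $3$-manifold admitting a hyperbolic metric, and let $\FF$ be any transversely orientable Riemannian foliation of codimension one on $M$. Our main theorem (Theorem~\ref{t:main}) gives a smooth bundle-like metric for $\FF$ with minimal leaves, whose sectional curvature is negative on all planes except those containing the direction of one of finitely many closed geodesics. The leaves may be compact or dense. By taking products, we get counterexamples in every codimension and every leaf dimension $\ge2$ (Corollary~\ref{c:splitting}). Neither the flat planes nor the restriction on the dimension can be avoided (Proposition~\ref{p:sharp}).

The construction also bears on a question about minimal surfaces. Sullivan characterized the foliations whose leaves are minimal for some metric, with no control of its curvature \cite{Sullivan}. It is an old problem, going back to Anderson \cite{Anderson}, whether a closed $3$-manifold of constant negative curvature can be foliated by closed minimal surfaces. To our knowledge it is still open, and the results of Hass \cite{Hass} and of Wolf and Wu \cite{WolfWu} are obstructions. We prove that no obstruction can come from the sign of the curvature alone: every fibration of a closed oriented hyperbolic $3$-manifold over the circle has minimal fibers for some metric of negative curvature (Theorem~\ref{t:negative}). Nothing is claimed about the metric of constant curvature.

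The proof starts with the singular Sol metric of a pseudo-Anosov mapping torus \cite{CannonThurston}. Away from the singular orbits, it fails to be negatively curved because the leaves are flat saddles. We make three changes. First, we smooth the cone singularities of the leaves, as in \cite{GromovThurston}, and slow down the transverse flow near them, as in the smooth models of Gerber and Katok \cite{GerberKatok}. The key point is that both can be done together by letting the flow be the gradient of a harmonic function, for which the curvature can be computed exactly (Proposition~\ref{p:model}). Second, we spread a little of the resulting negative curvature over the whole of the leaves. This perturbation contributes linearly to the Gauss equation, while the error coming from the Codazzi equation is only quadratic. It is found with the Hahn--Banach theorem, in the spirit of \cite{Sullivan}, and is used like the first order deformations of \cite{Ehrlich}. Third, we shrink the leaves, so that their intrinsic curvature dominates their second fundamental form.

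Two further consequences are obtained. The existence of negatively curved metrics on pseudo-Anosov mapping tori, known from Thurston's hyperbolization theorem \cite{Thurston}, receives an elementary proof. Moreover Zeghib's theorem fails if compactness is weakened to completeness and finite volume, even with bounded curvature (Theorem~\ref{t:cusps}).

\section{Preliminaries}\label{s:prelim}

All foliations have positive dimension and codimension. For a Riemannian foliation with a bundle-like metric, $\sT=0$ means that the leaves are totally geodesic, and $\sA=0$ means that their orthogonal distribution is integrable. If both tensors vanish, the foliation is said to \emph{split}; it is then locally given by a factor of a Riemannian product. Our sign convention for the curvature is $R(E,F)=[\nabla_E,\nabla_F]-\nabla_{[E,F]}$, and $\sec$ denotes the sectional curvature.

Let $M$ be a connected $3$-manifold, let $\omega$ be a closed $1$-form on $M$ without zeros, and let $\FF$ be the foliation with $T\FF=\ker\omega$. Any metric with $|\omega|=1$ is bundle-like for $\FF$. Conversely, every transversely oriented Riemannian foliation of codimension one is defined by its unit conormal form, which is closed. If $M$ is closed, then either the leaves are the fibers of a fibration over the circle, or all of them are dense. In both cases, any closed transversal meets every leaf.

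An \emph{adapted pair} $(X,h)$ consists of a vector field $X$ with $\omega(X)=1$ and a Euclidean structure $h$ on $T\FF$. We extend $h$ to $TM$ by $h(X,\cdot)=0$. For every $\delta>0$, we get a bundle-like metric
\[
  g_\delta=\omega^2+\delta^2h\;,
\]
for which the orbits of $X$ are the geodesics orthogonal to the leaves. The flow of $X$ preserves $\omega$, and so the Lie derivative $\LL_X$ acts on tensors along the leaves. In local coordinates $(t,x,y)$ with $\omega=dt$ and $X=\partial_t$, the tensor $h$ is a family of metrics in the variables $(x,y)$, and $\LL_X$ differentiates the coefficients with respect to $t$.

The following observation will be used twice.

\begin{lem}\label{l:first order}
Let $Y$ be a compact metrizable space, and let $F:[0,\epsilon_0]\times Y\to\R$ be a function such that $F$ and $\partial_\epsilon F$ are continuous. Suppose that $F(0,\cdot)\ge0$, and that $\partial_\epsilon F(0,y)>0$ whenever $F(0,y)=0$. Then $F(\epsilon,\cdot)>0$ for all small enough $\epsilon>0$.
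\end{lem}

\begin{proof}
Otherwise there are $\epsilon_j\downarrow0$ and $y_j\to y$ with $F(\epsilon_j,y_j)\le0$. Then $F(0,y)=0$. Since $F(0,y_j)\ge0$, the mean value theorem gives $\partial_\epsilon F(\epsilon'_j,y_j)\le0$ for some $\epsilon'_j\in(0,\epsilon_j)$. Hence $\partial_\epsilon F(0,y)\le0$, a contradiction.
\end{proof}

\section{O'Neill tensors and curvature}\label{s:curvature}

Fix an adapted pair $(X,h)$. Let $D$ be the Levi-Civita connection of the leaves with the metric $h$, and $K$ their Gauss curvature. Define $h$-symmetric endomorphisms $S$ and $P$ of $T\FF$, and a vector $C\in T\FF$, by
\[
  2h(S\,\cdot,\cdot)=\LL_Xh\;,\quad P=\LL_XS+S^2\;,\quad C=(D_{e_1}S)e_2-(D_{e_2}S)e_1\;,
\]
where $e_1,e_2$ is an $h$-orthonormal frame of $T\FF$. The sign of $C$ depends on the orientation of this frame, and will play no role. At the points where $P$ is positive definite, let
\[
  Q=-K-h(P^{-1}C,C)\;.
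\]

For every metric $g_\delta$, we have $\sA=0$ and $\sT_vX=\nabla_vX=Sv$ for $v\in T\FF$. Thus the leaves are minimal just when $\tr S=0$, which means that $\LL_X$ annihilates their area element. Since $\tr S=\Div X$, it also means that $\omega$ is harmonic. In that case,
\begin{equation}\label{tr P}
  \tr P=|S|^2\;.
\end{equation}

Any tangent plane of $M$ is represented by a $g_\delta$-unit bivector of the form
\begin{equation}\label{bivector}
  \delta^{-1}X\wedge v+c\,\delta^{-2}e_1\wedge e_2\;,\qquad v\in T\FF\;,\quad h(v,v)+c^2=1\;.
\end{equation}

\begin{prop}\label{p:sec}
The sectional curvature of $g_\delta$ on the plane~\eqref{bivector} is
\begin{equation}\label{sec}
  -h(Pv,v)\pm2c\,\delta^{-1}h(C,v)+c^2(\delta^{-2}K-\det S)\;.
\end{equation}
\end{prop}

\begin{proof}
The connection $D$ and the endomorphism $S$ do not change when $h$ is multiplied by $\delta^2$. We have $\nabla_XS=\LL_XS$ because $\nabla_X-\LL_X=S$ on $T\FF$. So the Riccati equation gives $R(\cdot,X)X=-P$, which yields the first term. The Codazzi equation gives $R(e_1,e_2)X=C$, and hence
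\[
  g_\delta\big(R(\delta^{-1}e_1,\delta^{-1}e_2)X,\delta^{-1}v\big)=\delta^{-1}h(C,v)\;,
\]
which yields the second term. Finally, $\sec(T\FF)=\delta^{-2}K-\det S$ by the Gauss equation.
\end{proof}

\begin{cor}\label{c:criterion}
All sectional curvatures of $g_\delta$ are negative at any point where $P>0$ and $Q+\delta^2\det S>0$.
\end{cor}

\begin{proof}
With $v'=v\mp c\,\delta^{-1}P^{-1}C$, the expression~\eqref{sec} equals
\[
  -h(Pv',v')-c^2\delta^{-2}(Q+\delta^2\det S)\;,
\]
and $(v',c)\ne(0,0)$.
\end{proof}

\section{Singular Sol structures}\label{s:Sol}

Given an integer $p\ge3$, consider the flat cone metric $k_0$ and the function $f$ on $\C$ defined by
\[
  k_0=\frac{p^2}{4}|z|^{p-2}|dz|^2\;,\qquad f=\frac12\Re z^p\;.
\]
A \emph{tube} with $p$ prongs is the quotient of $\{|z|<r_0\}\times\R$ by the transformation $(z,t)\mapsto(\zeta z,t+\ell)$, where $r_0,\ell>0$ and $\zeta^p=1$. It is equipped with the form $dt$. Outside its \emph{core} $\{z=0\}$, it has the adapted pair
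\begin{equation}\label{tube}
  X=\partial_t+\grad_{k_0}f\;,\qquad h=k_0\;.
\end{equation}
For a local branch $w$ of $z^{p/2}$, we have $k_0=|dw|^2$, and the flow of $\grad_{k_0}f$ is given by $\dot w=\bar w$. Thus, in the coordinates $t$, $x=e^{-t}\Re w$ and $y=e^t\Im w$,
\begin{equation}\label{Sol}
  \omega=dt\;,\qquad X=\partial_t\;,\qquad h=e^{2t}dx^2+e^{-2t}dy^2\;.
\end{equation}

\begin{defn}\label{d:Sol}
Suppose that $M$ is closed. A \emph{singular Sol structure} for $\omega$ consists of a nonempty finite union $\Sigma\subset M$ of disjoint circles, and an adapted pair $(X^0,h^0)$ on $M^1=M\setminus\Sigma$, such that:
\begin{itemize}
\item[(i)] every point of $M^1$ has local coordinates in which $\omega$, $X^0$ and $h^0$ are given by~\eqref{Sol}; and
\item[(ii)] every circle of $\Sigma$ is the core of a smoothly embedded tube, where $\omega=dt$ and the pair is given by~\eqref{tube}.
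\end{itemize}
\end{defn}

For the pair~\eqref{Sol}, $S$ is diagonal with entries $1$ and $-1$. Therefore
\begin{equation}\label{Sol tensors}
  \tr S=0\;,\quad P=\operatorname{id}\;,\quad K=0\;,\quad C=0\;,\quad Q=0\;.
\end{equation}

The next proposition collects known results in the form we need.

\begin{prop}\label{p:Sol}
Let $M$ be closed and oriented. Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\omega$ is the pull-back of a length form of the circle by a fibration $M\to S^1$ with pseudo-Anosov monodromy.
\item[(b)] $M$ admits a hyperbolic metric.
\end{itemize}
Then some positive constant multiple of $\omega$ has a singular Sol structure.
\end{prop}

\begin{proof}
In case~(a), let $\phi$ be the pseudo-Anosov homeomorphism of the fiber $L$, with dilatation $\lambda>1$. There is a holomorphic quadratic differential on $L$ in whose natural coordinates $\phi$ has the form
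\[
  (x,y)\mapsto\pm(\lambda x,\lambda^{-1}y)+\text{constant}
\]
\cite{FLP}. It has zeros because $L$ has genus $\ge2$. The expressions~\eqref{Sol} on $L\times\R$ are invariant by $(a,t)\mapsto(\phi(a),t-\log\lambda)$, and so they descend to the mapping torus outside the orbits of the zeros. Around a zero of order $p-2$, take $x=y=0$ at the zero, and use the coordinates $t$ and $z=(e^tx+ie^{-t}y)^{2/p}$. The return transformation of its orbit preserves $z^p$, and hence these coordinates define a tube with $p$ prongs.

In case~(b), the class $[\omega]$ lies in the open cone over a fibered face of the Thurston norm ball \cite{ThurstonNorm}. For any class in such a cone, McMullen \cite[Theorem~1.1 and Section~9]{McMullen}, building on Fried \cite{Fried}, constructed the following objects: a measured foliation representing the class, a complex structure and a holomorphic quadratic differential on its leaves, and a transverse flow of unit speed which maps leaves to leaves by Teichm\"uller maps. In natural coordinates, its time $s$ map is
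\[
  (x,y)\mapsto\pm(\lambda^sx,\lambda^{-s}y)+\text{constant}\;,
\]
for some fixed $\lambda>1$. The zeros of the differential form finitely many closed orbits. After multiplying the time by $\log\lambda$, we get charts~\eqref{Sol} and tubes exactly as in case~(a). There is at least one zero, since otherwise $M$ would be a closed Sol-manifold.

In both cases, these charts define a smooth manifold $M'$ with a closed form $\omega'$ and a singular Sol structure for $\omega'$, and there is a homeomorphism $M\to M'$ under which $[\omega']$ corresponds to $c[\omega]$ for some $c>0$. This homeomorphism is homotopic to a diffeomorphism \cite{Munkres}. Moreover any two cohomologous closed $1$-forms without zeros on a closed $3$-manifold are isotopic \cite{LaudenbachBlank}. So some diffeomorphism $M\to M'$ pulls $\omega'$ back to $c\omega$.
\end{proof}

\section{Smoothing of the singular orbits}\label{s:smoothing}

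Consider a tube with $p$ prongs, write $z=re^{i\theta}$, and fix $r_1\in(0,r_0)$. A \emph{profile} is a smooth positive function $m(r)$ on $(0,\infty)$ such that
\begin{equation}\label{profile}
  0<rm'\le\min\{1,m\}\quad\text{on }(0,r_1)\;,\qquad m=p/2\quad\text{on }[r_1,\infty)\;.
\end{equation}
It is called \emph{regular} if $m=1+cr^2$ for small $r$, and \emph{cuspidal} if $m=1/\log(c/r)$ for small $r$, with some $c>0$. Profiles of both kinds exist for any $r_1$. Indeed, $rm'$ is the derivative with respect to $s=\log r$, so~\eqref{profile} only asks $m$ to increase slowly enough in $s$ until it reaches $p/2>1$, and a translation in $s$ only changes $c$ and $r_1$.

A profile determines a metric $k=e^{2u(r)}|dz|^2$ on $\C\setminus\{0\}$ by the conditions $1+ru'=m$, and $k=k_0$ for $r\ge r_1$. Let
\begin{equation}\label{model}
  V=\grad_kf\;,\qquad X=\partial_t+V\;,\qquad h=k\;.
\end{equation}
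Since $k$ and $f$ are invariant by the $p$th roots of unity, this is an adapted pair on the tube minus its core. It equals~\eqref{tube} for $r\ge r_1$.

Set $\psi=re^u$, and define $\rho$ by $d\rho=e^u\,dr$. Then
\begin{equation}\label{polar}
  k=d\rho^2+\psi^2d\theta^2\;,\quad\partial_\rho=\frac{r}{\psi}\,\partial_r\;,\quad\partial_\rho\psi=m\;,\quad K=-\frac{rm'}{\psi^2}\;.
\end{equation}

\begin{prop}\label{p:model}
For any profile, the pair~\eqref{model} satisfies
\[
  \tr S=0\;,\qquad P>0\;,\qquad|C|=|K|\,|V|\;,\qquad Q\ge-K/2
\]
outside the core.
\end{prop}

\begin{proof}
We have $\LL_Xh=\LL_Vk$, and therefore $S=DV$ is the Hessian of $f$. Its trace vanishes because $f$ is harmonic for every conformal metric.

Let $R^k$ be the curvature tensor of $k$, and let $W$ be the rotation of $V$ by a right angle. For $v_1,v_2\in T\FF$,
\begin{align*}
  (D_{v_1}S)v_2-(D_{v_2}S)v_1&=R^k(v_1,v_2)V\\
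  &=K\big(k(v_2,V)\,v_1-k(v_1,V)\,v_2\big)\;.
\end{align*}
In particular,
\begin{equation}\label{C}
  C=\pm KW\;.
\end{equation}
Moreover $\LL_XS=\LL_VS=D_VS$, since $D_V-\LL_V=S$ commutes with $S$. Let $U=\frac12|V|^2$, so that $\grad_kU=SV$, and let $H=D\grad_kU$ be its Hessian. For $v\in T\FF$, we get
\begin{equation}\label{P}
\begin{split}
  Pv&=(D_VS)v+S^2v=(D_vS)V+S^2v+R^k(V,v)V\\
  &=Hv-K\,k(W,v)\,W\;.
\end{split}
\end{equation}

The function $U=p^2r^{2p}/(8\psi^2)$ is radial. By~\eqref{polar},
\[
  \partial_\rho U=\frac{2(p-m)}{\psi}\,U\;.
\]
Hence the eigenvalues of $H$ in the radial and angular directions are
\begin{equation}\label{H}
\begin{split}
  \partial_\rho^2U&=\frac{2U}{\psi^2}\big((p-m)(2p-3m)-rm'\big)\;,\\
  \frac{m}{\psi}\,\partial_\rho U&=\frac{2U}{\psi^2}\,m(p-m)\;.
\end{split}
\end{equation}
Since $m\le p/2$ and $p\ge3$, we have $p-m\ge3/2$ and $2p-3m\ge3/2$. As $rm'\le1$, it follows that
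\[
  H\ge\frac{2U}{\psi^2}\min\{1,m\}>0\;.
\]
Thus $P>0$ by~\eqref{P}, because $K\le0$.

Let $\kappa=-K$ and $b=k(H^{-1}W,W)$. Since $|W|^2=2U$, the last inequality, \eqref{profile} and~\eqref{polar} give
\[
  0\le\kappa b\le\frac{rm'}{\psi^2}\cdot\frac{\psi^2}{\min\{1,m\}}\le1\;.
\]
By~\eqref{P}, $P(H^{-1}W)=(1+\kappa b)W$. Using~\eqref{C}, we conclude that
\[
  Q=\kappa-\kappa^2\,\frac{b}{1+\kappa b}=\frac{\kappa}{1+\kappa b}\ge\frac\kappa2\;.\qedhere
\]
\end{proof}

\begin{lem}\label{l:core}
For a regular or cuspidal profile, the tensors $S$, $P$, $C$ and $K$ are bounded near the core, and $K$ is bounded above there by a negative constant. Moreover:
\begin{itemize}
\item[(i)] In the regular case, the pair~\eqref{model} extends smoothly to the core. There, $X=\partial_t$, $S=P=0$, $C=0$ and $K<0$.
\item[(ii)] In the cuspidal case, for every $\delta>0$, the region $0<r\le r_1$ is complete and of finite volume with respect to $g_\delta$.
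\end{itemize}
\end{lem}

\begin{proof}
In the regular case, $u=u(0)+cr^2/2$ for small $r$. So $k$ and $V$ are smooth at $0$, and $K(0)=-2c\,e^{-2u(0)}<0$. Since $f$ vanishes to order $p\ge3$ at $0$, both $V$ and $S$ vanish there. Hence so do $P=D_VS+S^2$ and $C$.

In the cuspidal case, for small $r$, we have $rm'=m^2$, and $\psi$ is a constant multiple of $m$. Thus $K$ is a negative constant there, and $k$ is a cusp, which is complete and of finite area. Moreover $U$ and $U/\psi^2$ tend to zero as $r\to0$. So $V$, $C$, $H$ and $P$ tend to zero by \eqref{C}--\eqref{H}, and $S$ tends to zero by~\eqref{tr P}. Since $V$ is bounded, $g_\delta$ is bi-Lipschitz equivalent to $dt^2+k$, which gives~(ii).
\end{proof}

Now let $M$ be closed, with a singular Sol structure $(\Sigma,X^0,h^0)$ for $\omega$. Take disjoint tubes around the circles of $\Sigma$, and choose profiles for them, either all regular or all cuspidal. Replacing~\eqref{tube} by~\eqref{model} in every tube, we get an adapted pair $(X,h)$ on $M^1$. Let $Z\subset M^1$ be the complement in $M$ of the open tubes $\{r<r_1\}$. This set is compact, and is the closure of its interior. The following is a consequence of~\eqref{Sol tensors}, \eqref{polar}, Proposition~\ref{p:model} and Lemma~\ref{l:core}.

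\begin{cor}\label{c:smoothing}
The pair $(X,h)$ satisfies $\tr S=0$ and $P>0$ on $M^1$. On $Z$, we have $h=h^0$, $C=0$ and $Q=0$. On $M^1\setminus Z$, we have $Q>0$, and $Q$ is bounded below by a positive constant near $\Sigma$.
\end{cor}

\section{Spreading the curvature along the leaves}\label{s:spreading}

We keep the notation of Corollary~\ref{c:smoothing}. The goal is to make $Q$ positive on $Z$ without changing the area element of the leaves. In this section, $\Div$ denotes the divergence along the leaves.

\begin{lem}\label{l:B}
There is a smooth, $h$-symmetric and trace-free endomorphism $B$ of $T\FF$, with compact support in $M^1$, such that $\Div\Div B<0$ on $Z$.
\end{lem}

\begin{proof}
It is enough to prove this with $h^0$ instead of $h$. Indeed, the $h$-symmetric part of the resulting endomorphism is trace-free, and agrees with it on $Z$. Since $Z$ is the closure of its interior, the two endomorphisms, as well as $h$ and $h^0$, have the same derivatives on $Z$.

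Suppose that the statement fails for $h^0$. Then the functions $(\Div\Div B)|_Z$ form a linear subspace of $C(Z)$ which is disjoint from the open convex cone of negative functions. By the Hahn--Banach and Riesz theorems, there is a nonzero positive measure $\mu$, supported in $Z$, such that
\begin{equation}\label{mu}
  \int\Div\Div B\;d\mu=0
\end{equation}
for every smooth, $h^0$-symmetric and trace-free $B$ with compact support in $M^1$.

By~\eqref{Sol}, every point of $M^1$ has a foliation chart $(w_1,w_2,t)$, onto the product of a disk $\Omega$ and an interval $I$, in which the metric of the plaques is $dw_1^2+dw_2^2$. In this chart,
\[
  B=\begin{pmatrix}\alpha&\beta\\\beta&-\alpha\end{pmatrix}\;,\qquad
  \Div\Div B=(\partial_1^2-\partial_2^2)\alpha+2\,\partial_1\partial_2\beta\;,
\]
where $\partial_j=\partial/\partial w_j$. So~\eqref{mu} gives $\partial_1^2\mu=\partial_2^2\mu$ and $\partial_1\partial_2\mu=0$, as distributions. It follows that all third order derivatives of $\mu$ with respect to $(w_1,w_2)$ vanish. Hence, for every $\varphi\in C^\infty_c(I)$, the push-forward of $\varphi(t)\,\mu$ to $\Omega$ is a polynomial. If $\mu$ vanishes on an open set $\Omega_0\times I_0\ne\emptyset$, then these polynomials are zero for $\varphi\in C^\infty_c(I_0)$, and thus $\mu$ vanishes on $\Omega\times I_0$.

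This shows that $\supp\mu$ is a union of leaves of $\FF|_{M^1}$. These leaves are the sets $L\setminus\Sigma$, where $L$ is a leaf of $\FF$, because $L\cap\Sigma$ is closed and discrete in the surface $L$. But every $L$ meets the closed transversal $\Sigma$. So $L\setminus\Sigma$ enters the tubes $\{r<r_1\}$, which contradicts $\supp\mu\subset Z$.
\end{proof}

\begin{prop}\label{p:spreading}
After changing $h$ on a compact subset of $M^1$, we can assume that $\tr S=0$ and $P>0$ on $M^1$, and $\inf_{M^1}Q>0$.
\end{prop}

\begin{proof}
With $B$ given by Lemma~\ref{l:B}, let $h_\epsilon=h(e^{\epsilon B}\cdot,\cdot)$. The tensors of the pair $(X,h_\epsilon)$ will carry the subindex $\epsilon$. Since $\det e^{\epsilon B}=1$, the area element of the leaves does not change, and hence $\tr S_\epsilon=0$.

Let $Y\subset M^1$ be a compact neighborhood of $Z\cup\supp B$. Outside $Y$, nothing depends on $\epsilon$, and $Q$ has a positive lower bound by Corollary~\ref{c:smoothing}. On $Y$, we have $P_\epsilon>0$ for small $\epsilon$, and so $Q_\epsilon$ is defined and depends smoothly on $\epsilon$. Moreover $Q_0\ge0$, and its zero set is $Z$.

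The variation formula for the scalar curvature \cite[Theorem~1.174]{Besse}, applied to the trace-free variation $B$ of a metric on a surface, reads
\[
  \partial_\epsilon K_\epsilon|_{\epsilon=0}=\frac12\Div\Div B\;.
\]
On $Z$, we have $C_0=0$, and so $h_\epsilon(P_\epsilon^{-1}C_\epsilon,C_\epsilon)=O(\epsilon^2)$. Therefore
\[
  \partial_\epsilon Q_\epsilon|_{\epsilon=0}=-\frac12\Div\Div B>0
\]
on $Z$. By Lemma~\ref{l:first order}, $Q_\epsilon>0$ on $Y$ for small $\epsilon>0$.
\end{proof}

\section{Nonpositive curvature}\label{s:main}

\begin{thm}\label{t:main}
Let $\omega$ be a closed $1$-form without zeros on a closed connected oriented $3$-manifold $M$, defining a foliation $\FF$. Suppose that $\omega$ is induced by a fibration over the circle with pseudo-Anosov monodromy, or that $M$ admits a hyperbolic metric. Then there is a smooth Riemannian metric $g$ on $M$, and a nonempty finite union $\Sigma$ of closed geodesics orthogonal to $\FF$, such that:
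\begin{itemize}
\item[(i)] $|\omega|=1$; in particular, $g$ is bundle-like for $\FF$;
\item[(ii)] the leaves of $\FF$ are minimal; equivalently, $\omega$ is harmonic; and
\item[(iii)] the sectional curvature of $g$ is zero on the planes that contain a tangent line of $\Sigma$, and negative on all other planes.
\end{itemize}
Moreover $\sT\ne0$ at every point of $M\setminus\Sigma$, and therefore $\FF$ does not split.
\end{thm}

\begin{proof}
We can multiply $\omega$ by a positive constant, since this is compensated by a homothety of $g$. So, by Proposition~\ref{p:Sol}, we can assume that $\omega$ has a singular Sol structure $(\Sigma,X^0,h^0)$. Using regular profiles, let $(X,h)$ be the adapted pair given by Corollary~\ref{c:smoothing} and Proposition~\ref{p:spreading}. It is smooth on the whole of $M$ by Lemma~\ref{l:core}-(i). Choose $\delta>0$ so that
\begin{equation}\label{delta}
  \delta^2\sup_{M^1}|\det S|<\inf_{M^1}Q\;,
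\end{equation}
and let $g=g_\delta$.

Property~(i) is clear, and~(ii) holds because $\tr S=0$. The circles of $\Sigma$ are orbits of $X$, and hence geodesics orthogonal to $\FF$. On $M^1$, the sectional curvature is negative by Corollary~\ref{c:criterion}. On $\Sigma$, by Lemma~\ref{l:core}-(i), the expression~\eqref{sec} reduces to $c^2\delta^{-2}K$ with $K<0$. It is negative unless $c=0$, which means that the plane contains $X$. This proves~(iii). Finally, $|S|^2=\tr P>0$ on $M^1$ by~\eqref{tr P}.
\end{proof}

\begin{rem}
By Agol's theorem \cite{Agol}, every closed hyperbolic $3$-manifold has an oriented finite covering that fibers over the circle and has first Betti number $\ge2$. There, the form of the fibration can be perturbed to one with dense periods. Hence this covering has a nonpositively curved metric with a Riemannian foliation whose leaves are minimal and dense.
\end{rem}

\begin{rem}
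The orbits of $X$ form a smooth foliation of $(M,g)$ by geodesics. In contrast, a closed $3$-manifold of constant negative curvature has not even a continuous foliation by geodesics \cite{Zeghib1993}.
\end{rem}

\begin{cor}\label{c:splitting}
For all $n'\ge1$ and $n''\ge2$, there is a closed manifold of nonpositive sectional curvature whose metric is bundle-like for a foliation of codimension $n'$ and dimension $n''$, with minimal leaves, which does not split.
\end{cor}

\begin{proof}
Take the Riemannian product of a manifold given by Theorem~\ref{t:main} with flat tori $T^{n''-2}$ and $T^{n'-1}$. Its leaves are the sets $L\times T^{n''-2}\times\{a\}$, for leaves $L$ of $\FF$ and $a\in T^{n'-1}$.
\end{proof}

\begin{thm}\label{t:negative}
Under the hypotheses of Theorem~\ref{t:main}, there are metrics of negative sectional curvature on $M$, arbitrarily $C^\infty$ close to $g$, for which all leaves of $\FF$ are minimal.
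\end{thm}

\begin{proof}
Use the notation of the proof of Theorem~\ref{t:main}. Let $\chi$ be a smooth function on $M$ that equals $|z|^2$ near the core of every tube, and let
\[
  g^\epsilon=(1+\epsilon\chi)\,\omega^2+\delta^2h
\]
for small $\epsilon\ge0$. The shape operator of the leaves for this metric is $(1+\epsilon\chi)^{-1/2}S$, so they are minimal.

We apply Lemma~\ref{l:first order} to the function $-\sec_{g^\epsilon}$ on the Grassmannian bundle of tangent planes of $M$. For $\epsilon=0$, it is nonnegative. It vanishes only on the planes spanned by $\partial_t$ and a $g$-unit vector $v\in T\FF$ at a point of $\Sigma$. Near this point, in the coordinates $(z,t)$, the variation of the metric is $\dot g=|z|^2dt^2$, which vanishes at the point together with its first derivatives. So only its second derivatives contribute to the variation of the curvature. Extending $v$ with constant coefficients, the derivative of $\sec_{g^\epsilon}$ on this plane at $\epsilon=0$ is
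\[
  -\frac12\big(\partial_v^2\,\dot g(\partial_t,\partial_t)+\partial_t^2\,\dot g(v,v)-2\,\partial_v\partial_t\,\dot g(v,\partial_t)\big)=-|dz(v)|^2<0\;.
\]
Thus $g^\epsilon$ has negative curvature for small $\epsilon>0$.
\end{proof}

\begin{rem}
The area form of the leaves, extended by zero on $X$, is closed because $\tr S=0$, and has comass one for $g^\epsilon$. Hence, in the case of a fibration, every fiber minimizes the area in its homology class. Observe also that the construction of $g^\epsilon$ on a pseudo-Anosov mapping torus only uses the flat structure of the monodromy; no hyperbolic metric on $M$ is involved.
\end{rem}

\begin{thm}\label{t:cusps}
Under the hypotheses of Theorem~\ref{t:main}, $M\setminus\Sigma$ has a complete metric of finite volume, with bounded and negative sectional curvature, which is bundle-like for the restriction of $\FF$ and makes its leaves minimal.
\end{thm}

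\begin{proof}
Repeat the proof of Theorem~\ref{t:main} with cuspidal profiles. By Lemma~\ref{l:core}, the tensors $S$, $P$, $C$ and $K$ are bounded on $M^1$. So~\eqref{delta} holds for some $\delta>0$, and the curvature of $g_\delta$ is bounded by Proposition~\ref{p:sec}. It is negative by Corollary~\ref{c:criterion}. Completeness and finiteness of the volume follow from Lemma~\ref{l:core}-(ii).
\end{proof}

We finish with two standard arguments, which show that Theorem~\ref{t:main} and Corollary~\ref{c:splitting} are sharp. The first one is an elementary case of Zeghib's theorem.

\begin{prop}\label{p:sharp}
Consider a closed Riemannian manifold of nonpositive sectional curvature.
\begin{itemize}
\item[(i)] If it has dimension three and a Riemannian submersion to a circle, with minimal fibers of nonzero Euler characteristic, then every fiber has a point where all planes containing the normal direction have zero curvature.
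\item[(ii)] If its metric is bundle-like for a foliation of dimension one, then this foliation splits.
\end{itemize}
\end{prop}

\begin{proof}
In~(i), the trace-free endomorphism $S$ vanishes somewhere on every fiber, since otherwise its eigenspaces would define line fields. At such a point, $P\ge0$ and $\tr P=0$ by~\eqref{tr P}. So $P=0$.

In~(ii), after passing to a double covering, let $E$ be a unit vector field tangent to the leaves. Since the metric is bundle-like, the restriction $A$ of $\nabla E$ to $E^\perp$ is skew-symmetric, and $\Div E=0$. The Bochner--Yano formula gives
\[
  \int\Ric(E,E)=\int\big((\Div E)^2-\tr(\nabla E\circ\nabla E)\big)=\int|A|^2\;.
\]
Hence $A=0$, and all planes containing $E$ have zero curvature. Let $\gamma:\R\to M$ be a geodesic orthogonal to the leaves. Then $E$ is parallel along $\gamma$. The holonomy Jacobi field along $\gamma$ with initial value $E$ has the form $aE$, for a function $a$ without zeros \cite[Chapter~1]{GW}. By the Jacobi equation, $a''=0$, and so $a$ is constant. Since $(\nabla_EE,\dot\gamma)=-a'/a$, it follows that $\nabla_EE=0$. Thus $E$ is parallel.
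\end{proof}

\begin{rem}
The examples of dimension $>3$ in Corollary~\ref{c:splitting} are products, and all our examples have $\sA=0$. We do not know whether there are counterexamples to splitting of codimension $\ge2$ with irreducible universal covering, or with $\sA\ne0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{AKL}
J.A.~\'Alvarez L\'opez, Y.A.~Kordyukov and E.~Leichtnam, \emph{Riemannian foliations of bounded geometry}, Math. Nachr. \textbf{287} (2014), 1589--1608.

\bibitem{Anderson}
M.T.~Anderson, \emph{Complete minimal hypersurfaces in hyperbolic $n$-manifolds}, Comment. Math. Helv. \textbf{58} (1983), 264--290.

\bibitem{Besse}
A.L.~Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{CannonThurston}
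J.W.~Cannon and W.P.~Thurston, \emph{Group invariant Peano curves}, Geom. Topol. \textbf{11} (2007), 1315--1355.

\bibitem{Ehrlich}
P.~Ehrlich, \emph{Metric deformations of curvature. I. Local convex deformations}, Geom. Dedicata \textbf{5} (1976), 1--23.

\bibitem{FLP}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{Fried}
D.~Fried, \emph{Flow equivalence, hyperbolic systems and a new zeta function for flows}, Comment. Math. Helv. \textbf{57} (1982), 237--259.

\bibitem{GerberKatok}
M.~Gerber and A.~Katok, \emph{Smooth models of Thurston's pseudo-Anosov maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 173--204.

\bibitem{GW}
D.~Gromoll and G.~Walschap, \emph{Metric foliations and curvature}, Progress in Mathematics, vol.~268, Birkh\"auser, Basel, 2009.

\bibitem{GromovThurston}
M.~Gromov and W.P.~Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. \textbf{89} (1987), 1--12.

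\bibitem{Hass}
J.~Hass, \emph{Minimal fibrations of hyperbolic $3$-manifolds}, preprint, 2015.

\bibitem{LaudenbachBlank}
F.~Laudenbach and S.~Blank, \emph{Isotopie de formes ferm\'ees en dimension trois}, Invent. Math. \textbf{54} (1979), 103--177.

\bibitem{Lytchak}
A.~Lytchak, \emph{Singular Riemannian foliations on spaces without conjugate points}, Differential geometry, World Scientific, Hackensack, NJ, 2009, pp.~75--82.

\bibitem{McMullen}
C.T.~McMullen, \emph{Polynomial invariants for fibered $3$-manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 519--560.

\bibitem{Munkres}
J.~Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. (2) \textbf{72} (1960), 521--554.

\bibitem{ONeill}
B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

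\bibitem{Sullivan}
D.~Sullivan, \emph{A homological characterization of foliations consisting of minimal surfaces}, Comment. Math. Helv. \textbf{54} (1979), 218--223.

\bibitem{ThurstonNorm}
W.P.~Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem{Thurston}
W.P.~Thurston, \emph{Hyperbolic structures on $3$-manifolds, II: Surface groups and $3$-manifolds which fiber over the circle}, arXiv:math/9801045.

\bibitem{WolfWu}
M.~Wolf and Y.~Wu, \emph{Non-existence of geometric minimal foliations in hyperbolic three-manifolds}, Comment. Math. Helv. \textbf{95} (2020), 167--182.

\bibitem{Zeghib1993}
A.~Zeghib, \emph{Sur les feuilletages g\'eod\'esiques continus des vari\'et\'es hyperboliques}, Invent. Math. \textbf{114} (1993), 193--206.

\bibitem{Zeghib1995}
A.~Zeghib, \emph{Subsystems of Anosov systems}, Amer. J. Math. \textbf{117} (1995), 1431--1448.

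\end{thebibliography}

\end{document}
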